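# A short proof of the equilibrium theorems for decentralized ledgers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ledger model of Levy, Weinberg and Zhou, miners win blockspace in a Tullock contest and auction it to users. Their two main theorems characterize the pure equilibria and say when a market-clearing equilibrium exists. We derive both from one observation: a miner who sets the price plays an ordinary Tullock contest and pays a lump sum for the unsold space. Existence then reduces to the AM–GM inequality. The argument also gives an exact existence criterion for every block reward and a sharp bound for regular demand. Counterexamples show that the printed statements need three corrections.

## 1. Previous work and what is new

Levy, Weinberg and Zhou [LWZ] prove a characterization of pure equilibria (Theorem 3.4 in the arXiv version) and an existence theorem (Theorem 3.5). I know of no other proof of either. Their argument uses seventeen auxiliary statements. It classifies the equilibria of a separate pricing game and develops a notion of "covering" a demand curve to treat zero block reward. It then reaches positive block rewards by a rescaling argument that relies on the characterization.

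The proof here uses the auction's clearing rule and two short lemmas, all proved below. It needs no prior classification of the pricing game, no coverings and no rescaling. The existence theorem no longer depends on the characterization. The results are also stronger in two ways.

- The necessary and sufficient condition for existence holds for every block reward $B\ge0$. Previously it was known only for $B=0$.
- For regular demand, the admissible share of the largest miner rises from $1-1/(K-1)$ to $1-1/K$. Here $K\ge 4/3$ is the ratio of demand at marginal cost to capacity. The new bound is best possible.

**Credit.** [LWZ] observe that a price-setter's payoff is locally a Tullock payoff minus a constant, and use this for first-order conditions. The simplification here is to use that expression globally, as both an upper and a lower bound, with the block reward inside the prize. Optimizing over the rivals' share (for $B=0$) and the chord bound for regular demand also appear in [LWZ]. The Tullock shares are classical [HR, AW], as is the concavity of regular revenue curves [M, BR]. The undercutting argument is standard, and equilibria with one price-setter are familiar from electricity auctions [FFH].

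## 2. Model and statements

There are $n\ge2$ miners with investment costs $0<a_1\le\dots\le a_n$. Capacity is $Q>0$, each unit sold costs $c\ge0$, and the block reward is $B\ge0$. In [LWZ], $a_i,Q,c$ are written $c_i^R,Q_A,c^W$.

Miner $i$ simultaneously chooses an investment $q_i\ge0$ and a reserve $r_i\ge0$. It is *active* if $q_i>0$. Its share is $x_i=q_i/T$, where $T=\sum_jq_j>0$. It offers $Qx_i$ units in a first-price auction with reserve $r_i$. Its payoff is its sales profit plus $BQx_i-a_iq_i$. *Equilibrium* means pure Nash equilibrium among the miners.

A continuum of unit-demand users bids in these auctions. The mass of users with value at least $p$ is $D(p)$. Thus $D$ is nonincreasing and left-continuous, and may have jumps and flat parts. As in [LWZ], $pD(p)$ is bounded. We assume $D(0)\ge Q$ and $D(c)>0$, so that the following prices exist and trade is possible:
$$P(m)=\max\{p:D(p)\ge m\},\qquad p_0=P(Q).$$
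Demand is *regular* if it is continuous and, where positive, is differentiable and strictly decreasing with $\varphi(p)=p+D(p)/D'(p)$ nondecreasing.

**The clearing rule.** Let $S(b)=\sum_{j:r_j\le b}Qx_j$. As in [LWZ], users play the *canonical* bidding equilibrium, which has the lowest price and the largest volume at that price. Its outcome is
$$r=\min\{b\ge0:D(b+)\le S(b)\},\qquad \text{volume}=\min\{D(r),S(r)\}.\tag{1}$$
All sales are at price $r$. Miners with reserve below $r$ sell out, and those with reserve above $r$ sell nothing. Ties may be split in any way.

To see this, note that a single user can win by topping any winning bid, or by bidding the reserve of an auction that is not sold out. So all winning bids equal one number $b$, auctions with lower reserves sell out, and all users with value above $b$ win. Hence $D(b+)\le S(b)$. The least such number $r$ exists by right-continuity, and minimality gives $D(r)\ge S(r-)$. Now let the highest-value users, of total mass $\min\{D(r),S(r)\}$, bid $r$ and fill the auctions in order of reserve. No user can gain by deviating, which proves (1).

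A *price-setter* is an active miner with $r_i=r>c$. Define $c^*$ and $x^*$ by
$$x_i^*=(1-a_i/c^*)^+,\qquad \sum_i x_i^*=1.$$
The sum is continuous in $c^*$ and increases strictly from $0$ towards $n$ on $[a_1,\infty)$, so $c^*$ exists and is unique. The largest share is $x_1^*\in(0,1)$. For $p\ge c$, put
$$V(p)=Q(p-c+B),\qquad R(p)=(p-c)\min\{D(p),Q\}.$$

**Theorem 1 (characterization).** *In every equilibrium, with clearing price $r$:*

1. *$r\ge\max\{p_0,c\}$, $\;T=V(r)/c^*$, and $x_i=x_i^*$ for all $i$.*
2. *If $r=p_0$, then $Qx_i^*\le (p-c)(Q-D(p))/(p-p_0)$ for all $i$ and all $p>p_0$.*
3. *If $r>\max\{p_0,c\}$, there is exactly one price-setter $i$, and $r$ maximizes $(p-c)(D(p)-Q+Qx_i^*)$ over $p>p_0$. Moreover, with investments held fixed, the pricing game has an equilibrium in which miner 1 is the only price-setter, at a price at least $r$.*

A *market-clearing candidate* is a profile with investments $q_i=x_i^*V(p_0)/c^*$, clearing price $p_0$, and all active reserves at most $p_0$. For example, all reserves may equal $p_0$, as in the proof in [LWZ]. The condition on reserves is automatic when $D$ is continuous.

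**Theorem 2 (existence).** *Let $p_0>c$, and fix a market-clearing candidate.*

1. *For every $B\ge0$, it is an equilibrium if and only if*
$$R(p)-R(p_0)\le 2(1-x_1^*)\Big(\sqrt{V(p)V(p_0)}-V(p_0)\Big)\quad\text{for all }p>p_0.\tag{$\star$}$$
2. *Let $k(z)=z\,(P(zQ)-c)/(p_0-c)$. For $B=0$, it is an equilibrium if and only if*
$$x_1^*\le 1-\sup_z\frac{k(z)-1}{2\big(\sqrt{k(z)/z}-1\big)},$$
*where $z$ ranges over the points of $(0,1]$ at which the denominator is nonzero.*
3. *Let $D$ be regular and $K=D(c)/Q$. If $K\ge4/3$ and $x_1^*\le1-1/K$, it is an equilibrium for every $B\ge0$. In particular, it is an equilibrium whenever $x_1^*\le1-1/(K-1)$.*

The assumption $p_0>c$ excludes only degenerate cases. If $p_0=c$, then $k$ is undefined. If $p_0<c$, Theorem 1 rules out the price $p_0$.

**Comparison with the printed statements.** These theorems contain Theorems 3.4 and 3.5 of [LWZ], with three corrections. Section 6 shows that each is necessary.

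- Theorem 3.5 has $D(0)$ in place of $D(c)$ and omits $c$ from $k$. The two versions agree when $c=0$.
- The claim of a single price-setter in Theorem 3.4 needs $r>c$.
- Theorem 3.4 says that miner 1 can be taken as the price-setter. The argument in [LWZ] proves this with investments held fixed, as stated above. It is false for the full game.

## 3. Two lemmas

Fix the strategies of miner $i$'s rivals, so that $x_i$ is a function of $q_i$. For $p\ge c$, define
$$F(p)=(p-c)(Q-D(p))^+,\qquad U_i(q_i,p)=V(p)x_i-a_iq_i-F(p).$$
This is the payoff in a Tullock contest with prize $V(p)$, less a charge for all space left unsold at price $p$. The charge does not depend on $q_i$. Note that $V-F=R+BQ$.

**Lemma 3.**

*(a) With reserve $p\ge c$, miner $i$ earns at least $U_i(q_i,p)$.*

*(b) Suppose all active rivals have reserves at most $\rho$, where $\rho\ge c$, and let $r$ be the clearing price. Miner $i$ earns at most $V(\rho)x_i-a_iq_i$ if $r\le\rho$, and at most $U_i(q_i,r)$ if $r>\rho$.*

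*Proof.* (a) Let $S_{-i}$ be the rivals' part of $S$. With reserve $p$, miner $i$ sells at least
$$\min\{Qx_i,\;D(p)-S_{-i}(p)\}.\tag{2}$$
Indeed, if $r>p$ it sells out. If $r=p$, the bound follows from the volume in (1). If $r<p$, then $D(p)\le D(r+)\le S(r)\le S_{-i}(p)$, so (2) is nonpositive.

Since $S_{-i}\le Q-Qx_i$, the quantity (2) is at least $Qx_i-(Q-D(p))^+$. Each sale earns at least $p-c\ge0$, which gives (a).

(b) If $r\le\rho$, each unit of capacity earns at most $\rho-c$. If $r>\rho$, the rivals sell out, so $i$ sells at most $Qx_i-(Q-D(r))^+$. ∎

**Lemma 4.** *Suppose $q_j=x_j^*V(r)/c^*$ for all $j$, where $r\ge c$ and $V(r)>0$. Then for all $p\ge c$,*
$$\max_{q\ge0}U_i(q,p)-U_i(q_i,r)\le G_i(p):=R(p)-R(r)-2(1-x_i^*)\Big(\sqrt{V(p)V(r)}-V(r)\Big),$$
*with equality if $i$ is active and $p\ge r$.*

*Proof.* Write $V=V(p)$, $W=V(r)$ and $s=1-x_i^*=\min\{1,a_i/c^*\}$. The rivals invest $sW/c^*$. Leaving them a share $y\in(0,1]$ therefore costs miner $i$ at least $s^2W(1/y-1)$, and exactly that if $i$ is active. By AM–GM,
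$$U_i(q,p)+F(p)\le V(1-y)-s^2W(1/y-1)\le V+s^2W-2s\sqrt{VW}.$$
The second inequality is tight at $y=s\sqrt{W/V}$, which is feasible when $p\ge r$. Now subtract $U_i(q_i,r)+F(r)=(1-s)^2W$ and use $V-F=R+BQ$. ∎

## 4. Proof of Theorem 2

**Part 1.** In the candidate all capacity is sold and $F(p_0)=0$, so miner $i$ earns $U_i(q_i,p_0)$. By Lemma 3 with $\rho=p_0$, the supremum of its deviation payoffs is the supremum of $U_i(q,p)$ over $q\ge0$ and $p\ge p_0$.

Apply Lemma 4 with $r=p_0$. For $p\ge p_0$, the bound $G_i(p)$ is largest for miner 1, who is active and attains it. So the candidate is an equilibrium exactly when $G_1(p)\le0$ for all $p>p_0$. This is $(\star)$.

**Part 2.** Put $s=1-x_1^*$ and $t=\sqrt{(p-c)/(p_0-c)}$. For $B=0$, condition $(\star)$ says that
$$zt^2-1\le2s(t-1)\tag{3}$$
holds with $z=D(p)/Q$. This is automatic if $D(p)=0$.

Consider (3) on all pairs $(z,p)$ with $0<z\le1$, $p\ge p_0$ and $zQ\le D(p)$. It holds at $p=p_0$. For fixed $p>p_0$ the left side increases with $z$, so (3) holds on all these pairs exactly when $(\star)$ does.

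For fixed $z$, the left side minus the right is convex in $t$ and nonpositive at $t=1$. So it is equivalent to check only the largest price, $p=P(zQ)$. There (3) reads $k(z)-1\le2s(\sqrt{k(z)/z}-1)$, which is the stated condition.

**Part 3.** The right side of $(\star)$ equals
$$\frac{2sQ(p-p_0)}{1+\sqrt{V(p)/V(p_0)}}.\tag{4}$$
This increases with $B$, so we may take $B=0$.

The derivative of $k$ is $(\varphi(P(zQ))-c)/(p_0-c)$, so regularity makes $k$ concave on $(0,K]$. Since $k(1)=1$ and $k(K)=0$, we get $(K-1)k(z)\le K-z$ for $z\le1$. Put $t=\sqrt{k(z)/z}\ge1$ and substitute $z=k(z)/t^2$. This gives
$$k(z)-1\le\frac{t^2-1}{1+(K-1)t^2}\le\frac{2(t-1)}{K}\le 2s(t-1).$$
The middle inequality holds because, for $K\ge4/3$,
$$2\big(1+(K-1)t^2\big)-K(t+1)=(t-1)\big(2(K-1)(t+1)-K\big)\ge0.$$
Part 2 now applies. Finally, $K>1$ because $p_0>c$. So $0<x_1^*\le1-1/(K-1)$ implies $K>2$ and $x_1^*<1-1/K$. ∎

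**Sharpness.** Take $c=0$ and $D(p)=KQ/(1+(K-1)p)$. This demand is regular, since $\varphi$ is constant. At $p_0=1$, the two sides of $(\star)$ vanish and have right derivatives $Q/K$ and $(1-x_1^*)Q$. So here $x_1^*\le1-1/K$ is necessary, whatever the block reward.

## 5. Proof of Theorem 1

Fix an equilibrium, and let $\bar p=\max\{p_0,c\}$. Then $F(\bar p)=0$ and $D(\bar p)>0$.

**Step 1: $r\ge\bar p$.** Otherwise the volume is at least $D(r+)\ge D(\bar p)>0$, so some miner makes sales at margin $r-c<\bar p-c$. By Lemma 3(a), reserve $\bar p$ would secure it the sales profit $(\bar p-c)Qx_i$, which is strictly more.

**Step 2: at most one miner bears the charge.** Suppose $r>c$ and an active miner $i$ does not sell out, so $r_i\ge r$. For $c<p<r$, minimality of $r$ gives $S_{-i}(p)=S(p)<D(p)$. By (2), reserve $p$ would give $i$ a positive sales profit. Hence every active miner makes positive sales in equilibrium, and so has reserve at most $r$.

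Now let $p\uparrow r$ in (2). Undercutting is unprofitable and $i$ does not sell out, so $i$ already sells at least $D(r)-S(r-)$. This is all the demand left by the cheaper miners. Hence no other active miner has reserve $r$.

This leaves two cases.

- **Case I: $r=\bar p$.** Either the margin is zero, or $S(r)=Q\le D(r)$ and everyone sells out. Every miner $j$ earns $U_j(q_j,r)$.
- **Case II: $r>\bar p$.** Since $D(r)<Q$, some active miner $i$ does not sell out. It is the only price-setter, and all others sell out. It sells $D(r)-Q+Qx_i>0$ and earns $U_i(q_i,r)$.

By Lemma 3(a), we also have:

> $(\dagger)$ If miner $j$ earns $U_j(q_j,r)$ in equilibrium, then $(q_j,r)$ maximizes $U_j$ over all $q\ge0$ and $p\ge c$.

**Step 3: investments.** Each $q_j$ locally maximizes $V(r)x_j-a_jq_j$. This follows from $(\dagger)$, except for $j\ne i$ in Case II. Such a miner can post reserve $c$ and change $q_j$ slightly. The strict inequality $Q-Qx_i<D(r)$ persists, so the price stays at least $r$ and $j$ sells out. It thus earns at least $V(r)x_j-a_jq_j$, which proves the claim for $j$ too.

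The first-order conditions are $V(r)(1-x_j)/T\le a_j$, with equality if $q_j>0$. Thus $V(r)>0$ and $x_j=(1-a_jT/V(r))^+$. The shares sum to one, so $V(r)/T=c^*$ and $x=x^*$. This proves part 1.

**Step 4: prices.** If $r=p_0$, then $(\dagger)$ gives $U_j(q_j,p)\le U_j(q_j,p_0)$ for all $j$ and $p>p_0$. That is, $Qx_j^*(p-p_0)\le F(p)$, which is part 2.

In Case II, for $p>\bar p$, the function $U_i(q_i,p)$ differs by a constant from $(p-c)(D(p)-Q+Qx_i^*)$. By $(\dagger)$, $r$ maximizes this product. Any prices in $(p_0,c]$ make the product nonpositive, so they do no better.

**Step 5: miner 1 as price-setter.** In Case II, fix the investments and put $h_j(p)=U_j(q_j,p)$. Each difference $h_1-h_j$ is nondecreasing, since $x_1^*\ge x_j^*$. The function $h_1$ is upper semicontinuous and tends to $-\infty$. As $r$ maximizes $h_i$, it follows that $h_1$ has a maximizer $r'\ge r$ on $[c,\infty)$.

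Let miner 1 post $r'$ and the others post $c$. We have $D(r)>Q-Qx_1^*$ and $h_1(r')\ge h_1(r)$, so $D(r')>Q-Qx_1^*$. Hence the price is $r'$.

Miner 1 is best-responding, by Lemma 3 with $\rho=c$. Every other miner $j$ sells out at $r'$, and so earns at least $h_j(r')$. By Lemma 3(b) with $\rho=r'$, it could gain only if $h_j(p)>h_j(r')$ for some $p>r'$. That would imply $h_1(p)>h_1(r')$, which is impossible. ∎

**Uniqueness.** Suppose $p_0>c$ and $(\star)$ holds. By (4), $R(p)-R(p_0)<(1-x_i^*)Q(p-p_0)$ for all $i$ and $p>p_0$. At shares $x^*$ this says $U_i(q_i,p)<U_i(q_i,p_0)$, so $(\dagger)$ excludes Case II. Every equilibrium is then a market-clearing candidate. In particular, the investments and the price are unique.

## 6. Why the corrections are necessary

The proofs above do not use this section.

**The cost $c$ must appear in Theorem 2.** Take two identical miners, $D(p)=(1-p)^+$, $Q=1/4$, $c=0.7$ and $B=0$. Then $p_0=3/4$ and $x_1^*=1/2$.

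Both printed conditions hold: $1/2\le1-1/(D(0)/Q-1)=2/3$, and the printed $k(z)=z(4-z)/3$ is at most $1$ on $[0,1]$. Yet by raising its reserve to $0.8$, a miner increases its sales profit from $0.05\cdot0.125=0.00625$ to $0.1\cdot0.075=0.0075$. (The asymmetric-cost version in [LWZ, Appendix C] does include the cost in $k$.)

**There may be no price-setter when $r=c>p_0$.** Let a mass $Q/2$ of users have value $c>0$, let a mass $Q/2$ have value $0$, and let $B>0$. No sale can be profitable. So the Tullock investments $x_i^*BQ/c^*$, with all reserves equal to $c$, form an equilibrium. Its price is $c>p_0=0$, and it has no price-setter.

**In the full game, miner 1 may be unable to set the price.** Take $c=B=0$, $Q=4.4$, $a=(32,33,33,34)$ and
$$D(p)=\begin{cases}5.2-p,&p\le1,\\ 4.2^2/(3.2+p),&p\ge1.\end{cases}$$
This demand is regular, with $\varphi(p)=\min\{2p-5.2,\,-3.2\}$. We have $p_0=0.8$ and $c^*=44$, and the values $Q(1-x_i^*)$ are $3.2,\,3.3,\,3.3,\,3.4$. Write $p=w^2$. For $w\ge1$,
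$$R(w^2)-R(1)=(w-1)\lambda(w),\qquad \lambda(w)=6.4\left(1+\frac{(w-1)(1.1-w)}{3.2+w^2}\right)<6.41.$$

*No equilibrium with $r>p_0$ has miner 1 as price-setter.* By Theorem 1, its price would maximize the strictly concave function $R(p)-3.2p$ on $p>p_0$, so $r=1$. But then $G_1(w^2)=(w-1)(\lambda(w)-6.4)$ is positive at $w=1.05$. Lemmas 3(a) and 4 give a profitable deviation.

*Some equilibrium has miner 2 as price-setter.* Let miner 2 post $r=0.95$, let the others post $0.8$, and let $q_j=x_j^*V(r)/c^*$. The clearing price is $r$. Miner 2 earns $U_2(q_2,r)$, and each other miner earns $U_j(q_j,r)+F(r)$, where $F(r)=0.1425$. By Lemmas 3(b) and 4, it suffices to show that $G_2\le0$ on $[0.8,\infty)$ and that $G_j\le0.1425$ on $[r,\infty)$ for $j\ne2$. Put $v=\sqrt{0.95}\in(0.974,\,0.975)$.

- **Miner 2.** For $0.8\le w^2\le1$, we have $G_2(w^2)=(w-v)^2(3.3-(w+v)^2)\le0$. For $w\ge1$, we have $G_2(w^2)=G_2(1)+(w-1)(\lambda(w)-6.6v)\le0$.
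- **Miners 3 and 4.** On $[r,\infty)$, both $G_3$ and $G_4$ are at most $G_2\le0$.
- **Miner 1.** For $v\le w\le1.6$, we have $G_1(w^2)=G_2(w^2)+0.2v(w-v)<0.13$. For $w\ge1.6$, the ratio $(w-1)(w-1.1)/(3.2+w^2)$ is increasing and exceeds $0.05$. Hence $\lambda(w)<6.4v$, and $G_1(w^2)\le G_1(1)<0.13$.

So the assertion about miner 1 fails in the full game, even for regular demand.

## References

[AW] N. Arnosti and S. M. Weinberg. Bitcoin: A natural oligopoly. *Management Science* 68, 2022. arXiv:1811.08572.

[BR] J. Bulow and J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy* 97, 1989.

[FFH] N. Fabra, N.-H. von der Fehr and D. Harbord. Designing electricity auctions. *RAND Journal of Economics* 37, 23–46, 2006.

[HR] A. L. Hillman and J. G. Riley. Politically contestable rents and transfers. *Economics and Politics* 1, 1989.

[LWZ] A. Levy, S. M. Weinberg and C. Zhou. Analyzing the economic impact of decentralization on users. *ITCS 2026*, LIPIcs 362, article 93. Full version: arXiv:2512.11739.

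[M] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.
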